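\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\title{Coisotropic Intersections via an Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

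\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the coisotropic intersection theorem of Swoboda and
Ziltener, in full generality. The gap in the action spectrum yields an
isoperimetric inequality, and this yields a uniform H\"older estimate for
perturbed holomorphic disks. As a result, none of the following is needed:
\begin{itemize}
\item Chekanov's theorem or Floer homology.
\item Gromov compactness, bubbling, removal of singularities, or the
monotonicity lemma.
\item Symplectic reduction.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Motivation and main result}\label{sec:main}

\subsection{Question}

J.~Swoboda and F.~Ziltener \cite{SZ} bound the displacement energy of a regular
coisotropic submanifold from below by its split minimal action. They deduce this
from Y.~Chekanov's theorem on Lagrangian intersections \cite{Ch}. Chekanov's
hypothesis concerns the areas of \emph{holomorphic} disks and spheres, whereas
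theirs concerns the areas of \emph{all} disks with boundary in a leaf. This
suggests the following.

\begin{question}
Can the hypothesis on all disks be used directly, so that no degenerating
sequence of holomorphic curves has to be analyzed?
\end{question}

We show that it can.

\subsection{Coisotropic intersections}

We use the definitions of \cite{SZ}. A symplectic manifold $(M,\om)$ is
\emph{bounded} if it carries a complete Riemannian metric $g$, with bounded
sectional curvature and injectivity radius bounded away from zero, and an almost
complex structure $J$, such that for some constant $C$ and all tangent vectors
\[
|\om(\xi,\eta)|\le C|\xi||\eta|,\qquad |\xi|^2\le C\om(\xi,J\xi).
\]
Let $N\sub M$ be coisotropic. A \emph{bounded splitting} is a symplectic
identification of $(M,\om,N)$ with a finite product of triples
$(M_j,\om_j,N_j)$, where $(M_j,\om_j)$ is bounded and $N_j\sub M_j$ is
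coisotropic. The \emph{split minimal action} is
\[
A_\x(N):=\sup\,\min_j A(M_j,\om_j,N_j).
\]
The supremum runs over all bounded splittings, and is $0$ if there are none. The
minimal action $A$, regularity, and the Hofer norm $\|\cdot\|_\om$ are recalled
in Section \ref{sec:back}.

\begin{thm}[Coisotropic intersections, {\cite[Theorem 1]{SZ}}]\label{thm:main}
Let $N$ be a non-empty closed connected regular coisotropic submanifold of a
symplectic manifold $(M,\om)$. Every Hamiltonian diffeomorphism $\phi$ of $M$
with $\|\phi\|_\om<A_\x(N)$ satisfies $N\cap\phi(N)\ne\emptyset$.
\end{thm}

The idea of the proof is as follows. We solve a perturbed Cauchy--Riemann
equation on a long convex domain by the continuity method. Its solutions have
energy less than the minimal action. Cut a small piece out of a solution, and
suppose that the cut has small length $\ell$. Closing the piece with a cone
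changes its area by $O(\ell^2)$. The new area is still less than the minimal
action, so it cannot be positive. Hence the piece itself has area at most
$C\ell^2$. This is a differential inequality for the energy on small balls, and
it makes the solutions uniformly H\"older continuous. That one estimate prevents
both concentration of energy and escape to infinity.

\subsection{Remarks, example, related work, organization of the article}

\subsubsection*{Remarks}

\noindent{\bf On the conclusion:} Like the argument in \cite{SZ}, ours produces
a point $y\in N$ such that $\phi(y)$ lies in the isotropic leaf of $y$. $\Box$

\smallskip
\noindent{\bf On the scope of the method:} It does not recover Chekanov's bound
in terms of holomorphic curves, nor his count of intersection points. Neither is
part of Theorem \ref{thm:main}. $\Box$

\subsubsection*{Example}

Let $N\sub\R^2\x\R^2$ be the product of two circles enclosing the areas $1$ and
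$\sqrt2$. Then $A(N)=0$, while $A_\x(N)\ge1$. The total area thus need not have
a gap. For this reason we prove the isoperimetric inequality for each factor
separately and add the results. $\Box$

\subsubsection*{Related work}

\noindent{\bf The earlier proof.} In \cite{SZ}, following \cite{Zi}, $N$ is
embedded as a Lagrangian submanifold into the product of $M$ with the symplectic
quotient of $N$. The authors show that regularity and quotients are compatible
with splittings, compare minimal actions by the Key Lemma of \cite{Zi}, compare
these with areas of holomorphic curves, and apply a slight extension of
Chekanov's theorem. The same embedding underlies the recent work of F.~Gironella
and S.~Zhang \cite{GZ}, which uses quilted Floer homology.

The simplest proof of Chekanov's energy bound known to us is due to Y.-G.~Oh
\cite{Oh1}; see also \cite{Oh2}. It avoids Floer homology. It relies on
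Gromov--Floer compactness with sphere and disk bubbles, on removal of
singularities, and, for non-compact targets, on monotonicity. Here Lemma
\ref{le:iso} and Proposition \ref{prop:holder} replace these three tools, and
Lemma \ref{le:R} replaces the work on quotients and splittings.

\smallskip
\noindent{\bf Borrowed ideas.} The continuity method for perturbed holomorphic
disks is M.~Gromov's \cite{Gr}. The cut-off equation \eqref{eq:CR} and its
energy bound are those of \cite{Oh1}, moved from the infinite strip to a compact
domain. V.~Ginzburg \cite[Example 1.3]{Gi} observed that the isotropy relation
is Lagrangian and detects leafwise intersections. The area statement in Lemma
\ref{le:R} is the analogue for this Lagrangian of the Key Lemma of \cite{Zi},
and is proved by a similar gluing. The passage from an isoperimetric inequality
to H\"older continuity goes back to C.~Morrey's work on the Plateau problem
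\cite{Mo}. For holomorphic curves of small energy it is familiar from the proof
of removal of singularities \cite[Sections 4.4, 4.5]{MS}. What we add is the
observation that, under the hypothesis of Theorem \ref{thm:main}, this estimate
holds up to the full energy threshold and suffices to prove the theorem.

\subsubsection*{Organization of the article}

Section \ref{sec:back} fixes definitions and states three textbook facts from
analysis. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Appendix
\ref{sec:aux} proves the standard continuation lemma that we use.

\section{Background}\label{sec:back}

\subsubsection*{Symplectic geometry}

A Hamiltonian diffeomorphism is the time-one map $\phi_H^1$ of a function
$H\in C^\infty([0,1]\x M)$ whose Hamiltonian flow consists of diffeomorphisms of
$M$. Compact support is not required. We set
\[
\|H\|:=\int_0^1\big(\sup_MH_t-\inf_MH_t\big)\,dt,\qquad
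\|\phi\|_\om:=\inf\big\{\|H\|\,\big|\,\phi_H^1=\phi\big\}.
\]
For a coisotropic submanifold $N$, the distribution $TN^\om\sub TN$ is
integrable, and its rank is the codimension of $N$. Its leaves are the
\emph{isotropic leaves}. We call $N$ \emph{regular} if the \emph{isotropy
relation}
\[
R:=\big\{(x,y)\in N\x N\,\big|\,x\text{ and }y\text{ lie in the same leaf}\big\}
\]
is a closed subset and a submanifold of $N\x N$. The \emph{minimal action}
$A(N)=A(M,\om,N)\in[0,\infty]$ is the infimum of the positive values of
$\int_\D u^*\om$, taken over smooth maps $u:\D\to M$ that send $\dd\D$ into a
single leaf.

If a closed two-form vanishes on a closed submanifold, then its integral over a
Lipschitz disk with boundary on that submanifold depends only on the relative
homotopy class. Every such class contains a smooth disk. We may therefore glue
disks without smoothing the seams.

\subsubsection*{Analysis}

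Let $\Si\sub\C$ be a compact convex domain with smooth boundary. We write
$z=s+it$, and denote by $B_r(z)$ the closed disk of radius $r$ around $z$.

\smallskip
\noindent{\bf (Morrey's lemma)} Let $0<\alpha<1$ and let $f:\Si\to\R$ be
Lipschitz. If $\int_{\Si\cap B_r(z)}|df|^2\le K^2r^{2\alpha}$ for all $z\in\Si$
and $r>0$, then $|f(z)-f(z')|\le c(\Si,\alpha)K|z-z'|^\alpha$ on $\Si$. (See
\cite[Theorem 7.19]{GT}. Up to the boundary it follows in the same way, from
Lemmas 7.16 and 7.18 there, applied to the convex sets $\Si\cap B_r(z)$.)

\smallskip
\noindent{\bf (Regularity)} Let $(P,J)$ be an almost complex manifold, $L\sub P$
a closed totally real submanifold of half the dimension, and $Y$ a smooth
$z$-dependent vector field on $P$. Every $W^{1,4}$-map $w:(\Si,\dd\Si)\to(P,L)$
with $\dd_tw-J\dd_sw=Y(z,w)$ is smooth. (Apply \cite[Theorem B.4.1]{MS} to the
graph of $w$. It is holomorphic for the structure on $\C\x P$ that extends $J$
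and sends $(\dd_s,0)$ to $(\dd_t,Y)$.)

\smallskip
\noindent{\bf (Riemann--Roch)} A real linear Cauchy--Riemann operator
$W^{1,4}\to L^4$ on a complex vector bundle of rank $m$ over $\Si$, with a
totally real boundary condition of Maslov index $0$, is Fredholm of index $m$.
(See \cite[Theorem C.1.10]{MS}.)

\smallskip
Fix $z_0\in\dd\Si$. On the sections that vanish at $z_0$, such an operator has
index $0$. Consider in particular $D_0:=\dd_t-i\dd_s$, acting on maps
$\xi:(\Si,\dd\Si)\to(\C^m,\R^m)$. A holomorphic function with real boundary
values is constant. So $D_0$ is injective on $\{\xi(z_0)=0\}$, and hence maps
this space isomorphically onto $L^4$. Applying this to $\xi-\xi(z_0)$, we obtain
\begin{equation}\label{eq:lin}
\|\xi\|_{W^{1,4}}\le C\big(\|D_0\xi\|_{L^4}+\|\xi\|_{L^\infty}\big)
\quad\text{whenever }\xi(\dd\Si)\sub\R^m.
\end{equation}

\section{Proof of the main result}\label{sec:proof}

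\subsection{Proof of Theorem \ref{thm:main} (Coisotropic intersections)}
\label{subsec:thm}

By hypothesis there are a bounded splitting $(M_j,\om_j,N_j)_{j=1,\dots,k}$ and
a Hamiltonian $H$ generating $\phi$, such that
\[
\|H\|<a:=\min_jA(M_j,\om_j,N_j).
\]
Fix $x_0\in M$ and a compactly supported smooth function $\chi:M\to[0,1]$ that
equals $1$ near $\bigcup_t\phi_H^t(N)$. Replacing $H_t$ by
$\chi\cdot(H_t-H_t(x_0))$ neither increases $\|H\|$ nor changes the trajectories
that start on $N$. So we may assume that $H$ has compact support.

Choose $(g_j,J_j)$ on $M_j$ as in the definition of boundedness. Let $\sigma_j$
be the pullback of $\om_j$ to $M$, and $J_M:=\oplus_jJ_j$. Let $P$ be the
connected component of $M\x M$ containing $N\x N$. We equip it with the product
metric and with
\[
\Om_j:=(-\sigma_j)\oplus\sigma_j,\qquad
\Om:=\sum_j\Om_j=(-\om)\oplus\om,\qquad J:=(-J_M)\oplus J_M.
\]
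The metric is complete, its curvature is bounded, and its injectivity radius is
bounded away from zero. The letter $C$ denotes positive constants that may
change at each occurrence. We have
\begin{equation}\label{eq:tame}
|\Om_j|\le C,\qquad 0\le\Om_j(\xi,J\xi)\le\Om(\xi,J\xi),\qquad
|\xi|^2\le C\Om(\xi,J\xi).
\end{equation}
Moreover $J$ is bounded, because
$|J\xi|^2\le C\Om(\xi,J\xi)\le C|\xi||J\xi|$. The following lemma is proved in
Section \ref{subsec:R}.

\begin{lem}[Area gap]\label{le:R}
The isotropy relation $R$ is a closed Lagrangian submanifold of $(P,\Om)$, on
which every $\Om_j$ vanishes. No disk in $P$ with boundary on $R$, and no sphere
in $P$, has $\Om_j$-area in the interval $(0,a)$.
\end{lem}

Since $\Om$ tames $J$, it follows that $R$ is totally real. We regard $H_t$ as
the function $(x,y)\mapsto H_t(y)$ on $P$, and define $X_t$ by
$\Om(X_t,\cdot)=dH_t$. This vector field is bounded, and its flow is
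$\mathrm{id}\x\phi_H^t$.

Let $T>0$. Choose a compact convex domain $\Si$ with smooth boundary such that
\[
[-T-1,T+1]\x[0,1]\sub\Si\sub\R\x[0,1].
\]
Choose a smooth function $\beta:\R\to[0,1]$ that equals $1$ on $[-T,T]$,
vanishes outside $(-T-1,T+1)$, and is monotone on either side of $0$. Fix
$z_0\in\dd\Si$ and $q\in R$. The $W^{1,4}$-maps $w:(\Si,\dd\Si)\to(P,R)$ with
$w(z_0)=q$ form a Banach manifold. Let $\BB$ be the component of the constant
map, and let $\ZZ$ be the set of pairs $(\la,w)\in[0,1]\x\BB$ that solve
\begin{equation}\label{eq:CR}
\FF_\la(w):=\dd_tw-J(w)\dd_sw-\la\beta(s)X_t(w)=0.
\end{equation}

Let $(\la,w)\in\ZZ$. Then $w$ is smooth by (Regularity), and
\[
\Om(\dd_sw,\dd_tw)=\Om(\dd_sw,J\dd_sw)-\la\beta\,\dd_s(H_t\circ w).
\]
The left side integrates to zero, since $w$ is null-homotopic in $(P,R)$.
Integration by parts in $s$ gives
\begin{equation}\label{eq:energy}
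\int_\Si\Om(\dd_sw,J\dd_sw)\,ds\,dt
=-\la\int_0^1\!\!\int_{-T-1}^{T+1}\beta'(s)H_t(w)\,ds\,dt\le\la\|H\|.
\end{equation}
The inequality holds because the positive and negative parts of $\beta'$ each
have integral $1$. By \eqref{eq:tame} it follows that
\begin{equation}\label{eq:L2}
\int_\Si|\dd_sw|^2\le C\la,\quad\text{with $C$ independent of $T$.}
\end{equation}

The next result is the main step. It is proved in Section \ref{subsec:holder}.

\begin{prop}[H\"older estimate]\label{prop:holder}
For every $T$ there are $\alpha,C>0$ such that
\[
\dist\big(w(z),w(z')\big)\le C|z-z'|^\alpha,\qquad
\forall(\la,w)\in\ZZ,\ \forall z,z'\in\Si.
\]
\end{prop}

In Section \ref{subsec:exist} we deduce the following from it.

\begin{prop}[Existence]\label{prop:exist}
For every $T$ there is a map $w_T$ such that $(1,w_T)\in\ZZ$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $[-T,T]\x[0,1]$ we have $\dd_tw_T-X_t(w_T)=J\dd_sw_T$. By \eqref{eq:L2} there
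is $s_T\in[-T,T]$ for which the path $p_T:=w_T(s_T,\cdot)$ satisfies
\[
\int_0^1\big|\dot p_T-X_t(p_T)\big|^2dt\le\frac CT.
\]
These paths begin and end on the compact set $R$, and for $T\ge1$ their
derivatives are bounded in $L^2$. Since $P$ is complete, the Arzel\`a--Ascoli
theorem shows that they converge uniformly along some sequence $T\to\infty$. In
charts the limit $p$ solves the integral form of $\dot p=X_t(p)$. Hence
$p(t)=(x,\phi_H^t(y))$, where $(x,y)$ and $(x,\phi(y))$ lie in $R$. Thus $y$ and
$\phi(y)$ lie in the same leaf of $N$, and $\phi(y)\in N\cap\phi(N)$.
\end{proof}

\subsection{Proof of Lemma \ref{le:R} (Area gap)}\label{subsec:R}

\begin{proof}
Write $K:=TN^\om=\oplus_jTN_j^{\om_j}$. Then $\sigma_j(K,TN)=0$ for every $j$.

We show that {\bf $R$ is Lagrangian}. The flows of sections of $K$ generate a
group of diffeomorphisms of $N$. It preserves each leaf and, by Cartan's
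formula, each form $\sigma_j|_N$. It is transitive on each leaf, since its
orbits are open in the leaf. Given $(x,y)\in R$, choose $\psi$ in this group
with $\psi(x)=y$. The graph of $\psi$ is a section through $(x,y)$ of the first
projection $R\to N$. This projection is therefore a submersion. As $R$ is
compact, it is a fiber bundle, by Ehresmann's theorem. Its fibers are the
leaves, which are thus closed submanifolds, and
\[
T_{(x,y)}R=\big\{(\xi,d\psi(x)\xi+\eta)\,\big|\,\xi\in T_xN,\ \eta\in K_y\big\}.
\]
This space has dimension $\dim M$, and every $\Om_j$ vanishes on it.

We prove the {\bf statement about areas}. Since $P$ is connected, every sphere
is homotopic to one that meets $R$, and so can be viewed as a disk with constant
boundary in $R$. It therefore suffices to consider a smooth map
$(u,v):(\D,\dd\D)\to(P,R)$. For $\tau\in[0,1]$ put $x(\tau):=u(e^{2\pi i\tau})$
and $y(\tau):=v(e^{2\pi i\tau})$.

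The pullback of the bundle $R\to N$ under the path $x$ is trivial and has
connected fiber. Hence its two sections $x$ and $y$ are homotopic. This means
that there is a smooth map $h:[0,1]^2\to N$ such that $h(\tau,\cdot)$ runs from
$x(\tau)$ to $y(\tau)$ within a leaf. Since $\sigma_j(K,TN)=0$, we have
$h^*\sigma_j=0$.

Composing with $(\tau,\theta)\mapsto1-\theta+\theta e^{2\pi i\tau}$, we view $u$
and $v$ as squares that are constant on three sides. Attach them to $h$ along
$x$ and $y$. The result is a rectangle in $M$ whose whole boundary lies in the
leaf of $x(0)=x(1)$. Suitably oriented, it has $\sigma_j$-area
\[
\int_\D v^*\sigma_j-\int_\D u^*\sigma_j=\int_\D(u,v)^*\Om_j.
\]
Its projection to $M_j$ is a disk of this $\om_j$-area with boundary in a leaf
of $N_j$. If the area is positive, it is therefore at least
$A(M_j,\om_j,N_j)\ge a$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:holder} (H\"older estimate)}
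\label{subsec:holder}

We use the following consequence of the area gap.

\begin{lem}[Isoperimetric inequality]\label{le:iso}
For every $b\in(0,a)$ there is a constant $C$ with the following property. Let
$G\sub\C$ be a compact convex set with non-empty interior, and $w:G\to P$ a
Lipschitz map. Let $\gamma$ be either $\dd G$, or an arc of $\dd G$ whose
complementary arc is mapped to $R$. Let $\ell$ be the length of $w|_\gamma$. If
$\int_Gw^*\Om_j\le b$ for every $j$, then
\[
\int_Gw^*\Om\le C\ell^2.
\]
\end{lem}

\begin{proof}
There is $\delta>0$ such that, if $\ell\le\delta$, then $w(\gamma)$ lies in a
coordinate ball in which the metric is uniformly comparable to the Euclidean
one, and in which $R$ is linear if $\gamma$ is an arc. For loops, use normal
coordinates and the bounds on curvature and injectivity radius. For arcs, cover
the compact submanifold $R$ by finitely many charts.

Suppose that $\ell\le\delta$. In such a chart, join one point of $w(\gamma)$ to
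all the others by straight segments, choosing an end point if $\gamma$ is an
arc. The resulting cone has $\Om_j$-area at most $C_0\ell^2$ in absolute value,
with a uniform constant $C_0$. Gluing it to $w$ along $\gamma$ gives a sphere,
or a disk with boundary on $R$. The $\Om_j$-area $A_j$ of this surface satisfies
\[
\Big|A_j-\int_Gw^*\Om_j\Big|\le C_0\ell^2.
\]
After decreasing $\delta$ we have $b+C_0\delta^2<a$. Then $A_j<a$, so $A_j\le0$
by Lemma \ref{le:R}. Hence $\int_Gw^*\Om_j\le C_0\ell^2$.

If $\ell>\delta$, then $\int_Gw^*\Om_j\le b\le b\delta^{-2}\ell^2$. In both
cases we conclude by summing over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Let $(\la,w)\in\ZZ$ and $z\in\Si$. Put $G_r:=\Si\cap B_r(z)$ and
$\gamma_r:=\Si\cap\dd B_r(z)$. The constants below may depend on $T$, but not on
$\la$, $w$, $z$, or $r$.

We check the {\bf hypotheses of Lemma \ref{le:iso}}. By \eqref{eq:CR},
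\eqref{eq:tame}, and the boundedness of $X$,
\[
\Om_j(\dd_sw,\dd_tw)\le\Om(\dd_sw,J\dd_sw)+C|\dd_sw|.
\]
Using \eqref{eq:energy}, \eqref{eq:L2}, and the Cauchy--Schwarz inequality, we
obtain
\[
\int_{G_r}w^*\Om_j\le\|H\|+Cr.
\]
Fix $b\in(\|H\|,a)$, and choose $r_0>0$ so that the right side is at most $b$
for $r\le r_0$. We also take $r_0$ so small that $\gamma_r$ is a circle or a
single arc for $r\le r_0$. This is possible uniformly in $z$, because near $z$
the function $|\cdot-z|^2$ is strictly convex with respect to arc length on
$\dd\Si$. The rest of $\dd G_r$ lies in $\dd\Si$ and is mapped to $R$. So the
lemma applies to $w|_{G_r}$.

We derive a {\bf differential inequality} for
\[
f(r):=r^2+\int_{G_r}|dw|^2.
\]
By \eqref{eq:CR} and \eqref{eq:tame} we have $|dw|\le C|\dd_sw|+C$ and
$\Om(\dd_sw,\dd_tw)\ge C^{-1}|\dd_sw|^2-C|\dd_sw|$. Hence there are positive
constants $C_1,C_2$ such that
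\[
|dw|^2\le C_1\Om(\dd_sw,\dd_tw)+C_2.
\]
We integrate this over $G_r$, and apply Lemma \ref{le:iso} and then the
Cauchy--Schwarz inequality. For almost every $r\le r_0$ this gives
\[
f(r)\le Cr^2+C\Big(\int_{\gamma_r}|dw|\Big)^2
\le Cr\Big(2r+\int_{\gamma_r}|dw|^2\Big)=Crf'(r).
\]
Write the last constant as $1/(2\alpha)$, enlarging it so that $\alpha<1$. Since
$f$ is absolutely continuous, $r^{-2\alpha}f(r)$ is non-decreasing on $(0,r_0]$.
By \eqref{eq:L2} we also have $\int_\Si|dw|^2\le C$. Together these imply
\[
\int_{G_r}|dw|^2\le Cr^{2\alpha},\qquad\forall r>0.
\]
Now apply Morrey's lemma to the function $\dist(w(\cdot),w(z'))$, whose
derivative is bounded by $|dw|$. This proves Proposition \ref{prop:holder}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist} (Existence)}
\label{subsec:exist}

\begin{proof}
Fix $T$ and put $m:=\dim R$.

\begin{claim}
The set $\ZZ\sub[0,1]\x\BB$ is compact.
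\end{claim}

\begin{proof}[Proof of the claim]
Let $(\la_\nu,w_\nu)$ be a sequence in $\ZZ$. We have $w_\nu(z_0)=q$, and $P$ is
complete. By Proposition \ref{prop:holder} and the Arzel\`a--Ascoli theorem, we
may assume that $\la_\nu$ converges and that $w_\nu$ converges uniformly to a
map $w$. It suffices to prove convergence in $W^{1,4}$ near each point
$z\in\Si$.

Choose a chart around $w(z)$ with values in $\C^m$, in which $J(w(z))=i$ and, if
$z\in\dd\Si$, $R$ corresponds to $\R^m$. Let $U\sub\Si$ be a small neighborhood
of $z$, disjoint from $\dd\Si$ if $z\notin\dd\Si$. For large $\nu$, the matrix
$J(w_\nu)$ is so close to $i$ on $U$ that the difference can be absorbed into
the left side of \eqref{eq:lin}. So for $\xi$ supported in $U$, the estimate
\eqref{eq:lin} holds with $D_\nu:=\dd_t-J(w_\nu)\dd_s$ in place of $D_0$,
uniformly in $\nu$.

Let $\rho$ be a real cut-off function that is supported in $U$ and equals $1$
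near $z$, and put $\xi_\nu:=\rho w_\nu$. By \eqref{eq:CR},
\[
\eta_\nu:=D_\nu\xi_\nu
=\rho\la_\nu\beta X_t(w_\nu)+\big(\dd_t\rho-(\dd_s\rho)J(w_\nu)\big)w_\nu
\]
converges uniformly. The estimate shows that $\xi_\nu$ is bounded in $W^{1,4}$.
Consequently
\[
D_\nu(\xi_\nu-\xi_\mu)
=\eta_\nu-\eta_\mu+\big(J(w_\nu)-J(w_\mu)\big)\dd_s\xi_\mu
\]
tends to zero in $L^4$ as $\mu,\nu\to\infty$. By the same estimate, $\xi_\nu$ is
a Cauchy sequence in $W^{1,4}$.
\end{proof}

We check the remaining hypotheses of Lemma \ref{le:cont} below. The maps
$\FF_\la$ form a smooth family of sections of the bundle $\EE\to\BB$ with fibers
$L^4(\Si,w^*TP)$. Let $(\la,w)\in\ZZ$. Every smooth section of $w^*TP$ has the
form $Y(z,w(z))$ for a smooth $z$-dependent vector field $Y$ on $P$. It thus
extends to a smooth section of $\EE$, which gives (i).

The linearization of $\FF_\la$ at $w$, multiplied by $J$, is a real linear
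Cauchy--Riemann operator on $w^*TP$ with boundary condition $w^*TR$, restricted
to the sections that vanish at $z_0$. The Maslov index is zero, because $w$ is
null-homotopic. So (Riemann--Roch) gives (ii).

If $\la=0$, then \eqref{eq:L2} and \eqref{eq:CR} show that $w\equiv q$. The
linearization at this map is the isomorphism $D_0$ of Section \ref{sec:back},
which gives (iii). By Lemma \ref{le:cont}, $\FF_1$ has a zero.
\end{proof}

\appendix
\section{An auxiliary result}\label{sec:aux}

The next lemma is a form of the homotopy invariance of the degree modulo two. We
include the usual proof by finite-dimensional reduction.

\begin{lem}[Continuation]\label{le:cont}
Let $(\FF_\la)_{\la\in[0,1]}$ be a smooth family of sections of a Banach space
bundle $\EE\to\BB$. Assume that $\ZZ:=\{(\la,w)\,|\,\FF_\la(w)=0\}$ is compact,
and that:
\begin{itemize}
\item[(i)] For $(\la,w)\in\ZZ$, the values at $w$ of smooth sections of $\EE$
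are dense in $\EE_w$.
\item[(ii)] For $(\la,w)\in\ZZ$, the linearization of $\FF_\la$ at $w$ is
Fredholm of index $0$.
\item[(iii)] $\FF_0$ has exactly one zero, and its linearization there is
bijective.
\end{itemize}
Then $\FF_1$ has a zero.
\end{lem}

\begin{proof}
Suppose not. By (i) and (ii), the cokernel at a point of $\ZZ$ is spanned by
finitely many smooth sections. Surjectivity is an open condition and $\ZZ$ is
compact. So there are sections $Y_1,\dots,Y_d$ such that
\[
(\la,w,c)\mapsto\FF_\la(w)+c_1Y_1(w)+\dots+c_dY_d(w),\qquad c\in\R^d,
\]
has surjective linearization in $(w,c)$ along $\ZZ\x\{0\}$. By the implicit
function theorem, its zeros near $\ZZ\x\{0\}$ form a manifold $\NN$ of dimension
$d+1$. Since $\la<1$ on $\ZZ$, we may arrange that $\dd\NN=\NN\cap\{\la=0\}$.

Regard $c$ as a map $\NN\to\R^d$. Its zero set is $\ZZ\x\{0\}$. By (iii), this
set has a relatively compact open neighborhood $\UU\sub\NN$ such that $c$ maps
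$\UU\cap\dd\NN$ diffeomorphically onto a neighborhood of $0$. On the compact set
$\overline\UU\setminus\UU$ the map $c$ is bounded away from $0$. By Sard's
theorem, $c$ has regular values arbitrarily close to $0$. The preimage in $\UU$
of a sufficiently small one is a compact one-dimensional manifold with exactly
one boundary point. This is impossible.
\end{proof}

\end{document}
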